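\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bq}{\mathbf q}
\newcommand{\bG}{\mathbf G}
\newcommand{\bHG}{\mathbf{HG}}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Kcb}{\overline{\Kc}}
\newcommand{\one}{\mathbf 1}

\title{The antipode of positive Hopf monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti and Bergeron proved that the antipode of $\bL\times\bH$ is multiplicity free when $\bL$ is the Hopf monoid of linear orders and $\bH$ is linearized. We remove both the factor $\bL$ and the linearization hypothesis. For every connected Hopf monoid with nonnegative integer structure constants, we write the antipode as a difference of two nonnegative operators. It follows that each coefficient is bounded in absolute value by the number of terms of Takeuchi's formula whose factors are irreducible. When this number is one, we give the coefficient in closed form. The bound passes to Hadamard products, and it is sharp for a class that contains all linearized Hopf monoids. This determines exactly which of them can take the place of $\bL$. As an application we prove a conjecture of Castillo, Martin and Samper on ordered simplicial complexes. Finally, we show that a cancellation free formula for all linearized Hopf monoids would imply $\mathsf{NP}=\mathsf{coNP}$.
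\end{abstract}

\maketitle

\section*{Introduction}

Takeuchi's formula expresses the antipode of a connected Hopf monoid as an alternating sum over set compositions. Most of its terms usually cancel, and the antipode problem asks what is left. The answer often has a meaning of its own. For graphs it involves acyclic orientations \cite{HM,BS}, and for generalized permutahedra it is a signed sum of faces \cite{AA}.

A few results treat a whole class of Hopf monoids at once. Benedetti and Bergeron \cite[Theorem~2.1]{BB} proved that if $\bH$ is linearized, then the antipode of $\bL\times\bH$ is \emph{multiplicity free}: all its coefficients are $0$ or $\pm1$. For linearized Hopf monoids that are commutative and cocommutative, the coefficients have been described by orientations of hypergraphs \cite{BB}, by Euler characteristics \cite{BBM} and by characteristic polynomials \cite{Sa}. Foissy \cite{Fo} recently proved that basis elements of a linearized Hopf monoid factor uniquely up to order, and he obtained cancellation free formulas under further conditions. Outside the linearized setting, Castillo, Martin and Samper \cite{CMS} proved that the antipode of ordered generalized permutahedra is multiplicity free. They conjectured the same for prefix-pure ordered simplicial complexes.

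Here we assume only that the structure constants are nonnegative integers, and we call such a Hopf monoid \emph{positive}. The definitions are collected in Section~\ref{s:hopf}. Let $c_x^y$ be the coefficient of $y$ in $S(x)$. Let $n_x^y$ be the number of ways, counted with multiplicity, to cut $x$ into irreducible pieces and multiply them back to $y$. Our main result, in Section~\ref{s:anti}, is a formula for the antipode which gives
$$|c_x^y|\le n_x^y$$
in every positive Hopf monoid. We also obtain a closed form for $c_x^y$ when $n_x^y=1$. In $\bL\times\bH$ with $\bH$ linearized one always has $n_x^y\le1$, so the theorem of \cite{BB} is a special case. Our proof uses no involution. It rests on one identity in the convolution algebra, in the spirit of the cluster method of Goulden and Jackson \cite{GJ} and of Anick's chains \cite{An}.

In Section~\ref{s:hadamard} we turn to Hadamard products $\bQ\times\bH$. Aguiar and Mahajan \cite{AM14} showed that such a product is free as a monoid when $\bQ$ is. We show that it also inherits the bound on the antipode of $\bQ$, for all $\bH$ in a class that contains the linearized Hopf monoids and is closed under duality and Hadamard products. For linearized $\bQ$, and more generally, the bound is attained when $\bH$ is the Hopf monoid of graphs. Thus a linearized Hopf monoid can replace $\bL$ in the theorem of \cite{BB} if and only if its basis elements factor uniquely into irreducibles, order included.

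Section~\ref{s:apps} contains applications, among them a proof of the conjecture of \cite{CMS}. When $n_x^y>1$ our formula may still have cancellation. In Section~\ref{s:limits} we show that, unless $\mathsf{NP}=\mathsf{coNP}$, this cannot be avoided even for hypergraphs.

\section{Hopf monoids}\label{s:hopf}

We work over a field of characteristic $0$ and refer to \cite{AM} for the general theory. All Hopf monoids are connected.

\subsection{Set compositions and convolution}
A \emph{set composition} $A=(A_1,\dots,A_k)\models I$ is a sequence of disjoint nonempty sets with union $I$. Its length is $\ell(A)=k$. We write $A\le B$ if $B$ is obtained by merging consecutive parts of $A$. For $U\subseteq I$, the nonempty sets $A_i\cap U$ form a set composition $A|_U$ of $U$.

A Hopf monoid $\bH$ has iterated products and coproducts
$$\mu_A\colon\bH[A_1]\otimes\cdots\otimes\bH[A_k]\to\bH[I],\qquad
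\Delta_A\colon\bH[I]\to\bH[A_1]\otimes\cdots\otimes\bH[A_k].$$
The compatibility axiom, in iterated form, reads
\begin{equation}\label{eq:comp}
\Delta_A\mu_B=\Big(\bigotimes_i\mu_{B|_{A_i}}\Big)\,\tau\,\Big(\bigotimes_j\Delta_{A|_{B_j}}\Big),
\end{equation}
where $\tau$ reorders the tensor factors. In particular
\begin{equation}\label{eq:retract}
\Delta_A\mu_A=\id .
\end{equation}
The \emph{convolution} of two morphisms of species $F,F'\colon\bH\to\bH$ is
$$(F*F')_I=\sum_{P\sqcup T=I}\mu_{P,T}(F_P\otimes F'_T)\Delta_{P,T},$$
where $P$ and $T$ may be empty. It is associative. Its unit $u$ is the identity on $\bH[\emptyset]$ and zero elsewhere. If $F_\emptyset=0$, then $u-F$ has inverse $\sum_{k\ge0}F^{*k}$, a sum that is finite on each $\bH[I]$. The antipode $S$ is the convolution inverse of $\id$. Expanding this inverse gives Takeuchi's formula
\begin{equation}\label{eq:tak}
S_I=\sum_{A\models I}(-1)^{\ell(A)}\mu_A\Delta_A .
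\end{equation}

\subsection{Positive and linearized Hopf monoids}
Fix a set species $\bh$ that is a basis of $\bH$, with $\bh[\emptyset]=\{1\}$. Let $\bh[A]$ be the set of tensors $t=t_1\otimes\cdots\otimes t_k$ with $t_i\in\bh[A_i]$. We write $\langle v,y\rangle$ for the coefficient in $v$ of a basis element or basis tensor $y$. We say that $y$ \emph{occurs} in $v$ if $\langle v,y\rangle\neq0$.

\begin{definition}
The Hopf monoid $\bH$ is \emph{positive} in the basis $\bh$ if the matrices of all $\mu_{P,T}$ and $\Delta_{P,T}$ have nonnegative integer entries.
\end{definition}

The same then holds for all $\mu_A$ and $\Delta_A$. We write $F\le F'$ if the inequality holds for every matrix entry. In a positive Hopf monoid, convolution with a nonnegative map preserves this order.

A positive Hopf monoid has a \emph{linearized product} if every product of basis elements is a basis element. It is \emph{linearized} if in addition each $\Delta_{P,T}(x)$, for $x\in\bh[I]$, is a basis tensor or $0$. Four linearized examples will be used. Linear orders $\bL$ and set compositions $\mathbf\Sigma$ multiply by concatenation. Graphs $\bG$ and hypergraphs $\bHG$ multiply by disjoint union. In all four the coproduct is restriction to $P$ and to $T$. A hypergraph is a set of subsets of size at least $2$, and its restriction to $P$ keeps the hyperedges contained in $P$.

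\subsection{Hadamard products, duals and Hopf algebras}
The Hadamard product $\bQ\times\bH$ has basis $\bq[I]\times\bh[I]$, and its structure constants are the products of those of $\bQ$ and $\bH$. If every $\bh[I]$ is finite, the dual $\bH^*$ is obtained by transposing the matrices of $\mu$ and $\Delta$ and exchanging their roles. Both constructions preserve positivity. Duality does not preserve the property of being linearized: the product of $\bL^*$ is a sum over shuffles.

The graded Hopf algebras attached to $\bH$ are $\Kc(\bH)=\bigoplus_n\bH[n]$ and its space of coinvariants $\Kcb(\bH)=\bigoplus_n\bH[n]_{S_n}$. The functor $\Kcb$ preserves antipodes, and $\Kc(\bH)\cong\Kcb(\bL\times\bH)$; see \cite[Chapter~15]{AM}.

\section{Antipode for positive Hopf monoids}\label{s:anti}

Throughout this section $\bH$ is positive in the basis $\bh$, and $I$ is nonempty.

\subsection{Antipode formula}
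We say that $x\in\bh[I]$ \emph{splits along} $A\models I$ if $x$ occurs in $\mu_A\Delta_A(x)$. We call $x$ \emph{irreducible} if it splits only along $(I)$. Let $\pi\colon\bH\to\bH$ be the linear map that fixes the irreducible basis elements and sends all others, including $1$, to zero.

For $x,y\in\bh[I]$, a \emph{term from $x$ to $y$} is a pair $(A,t)$, with $A\models I$ and $t\in\bh[A]$, whose \emph{weight}
$$\langle\Delta_A(x),t\rangle\,\langle\mu_A(t),y\rangle$$
is nonzero. By \eqref{eq:tak}, the coefficient $c_x^y=\langle S(x),y\rangle$ is the sum of the weights of all terms, with signs $(-1)^{\ell(A)}$. A term is \emph{irreducible} if every $t_i$ is irreducible. Let $n_x^y$ be the total weight of the irreducible terms from $x$ to $y$. Equivalently,
$$n_x^y=\langle N(x),y\rangle,\qquad\text{where}\quad N=\sum_{k\ge0}\pi^{*k}.$$

\begin{theorem}\label{thm:main}
Let $\bH$ be a positive Hopf monoid, and put
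$$D=\id*\pi-\id+u,\qquad R=\sum_{k\ge0}D^{*k}.$$
Then $D\ge0$ and
\begin{equation}\label{eq:main}
S=R-\pi*R,\qquad 0\le R\le N,\qquad 0\le\pi*R\le N .
\end{equation}
In particular $|c_x^y|\le n_x^y$ for all $x,y\in\bh[I]$.
\end{theorem}

We call $\bH$ \emph{thin} if $n_x^y\le1$ for all $x$ and $y$. The antipode of a thin Hopf monoid is therefore multiplicity free. Our second theorem gives its coefficients.

Suppose that $n_x^y=1$. Let $(M,r)$ be the unique irreducible term, with $M=(M_1,\dots,M_m)$. For $0\le i<j\le m$, let $M^{ij}$ be obtained from $M$ by merging the parts $M_{i+1},\dots,M_j$. Call the pair $(i,j)$ \emph{allowed} if $y$ occurs in $\mu_{M^{ij}}\Delta_{M^{ij}}(x)$. For $0\le i\le m$, let $f(i)$ be the least $j$ with $i<j\le m$ such that $(i,j)$ is not allowed, and let $f(i)=m+1$ if there is none. Let
$$O_i=\{i,f(i),f(f(i)),\dots\}\subseteq\{0,\dots,m\},$$
where the sequence stops before it reaches $m+1$. We write $\one_O$ for the indicator function of a set $O$.

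\begin{theorem}\label{thm:closed}
If $n_x^y=1$, then $c_x^y=\one_{O_0}(m)-\one_{O_1}(m)$.
\end{theorem}

The two proofs are given in Sections~\ref{ss:proof1} and~\ref{ss:proof2}. They depend on the fact that positivity and \eqref{eq:retract} single out one basis element in every product.

\subsection{Splitting and refinement of terms}

\begin{lemma}\label{le:split}
Let $A\models I$.
\begin{enumerate}
\item[(a)] For each $t\in\bh[A]$, exactly one basis element $\widehat t$ occurs in $\mu_A(t)$ and is not killed by $\Delta_A$. It satisfies $\Delta_A(\widehat t\,)=t$.
\item[(b)] An element $x\in\bh[I]$ splits along $A$ if and only if $\Delta_A(x)\ne0$ and $x$ occurs in $\mu_A(t)$ for some $t\in\bh[A]$. In this case $\Delta_A(x)=t$ and $x=\widehat t$.
\item[(c)] If $x$ splits along $A$ and $A\le B$, then $x$ splits along $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:retract},
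$$t=\sum_{z\in\bh[I]}\langle\mu_A(t),z\rangle\,\Delta_A(z).$$
Each summand has nonnegative integer coordinates, and the coordinates of $t$ add up to $1$. Hence exactly one summand is nonzero, and in it $\langle\mu_A(t),z\rangle=1$ and $\Delta_A(z)=t$. This proves (a).

The two conditions in (b) are clearly necessary. If they hold, then $x=\widehat t$ by (a). So $\mu_A\Delta_A(x)=\mu_A(t)$, in which $x$ occurs.

For (c), the map $\Delta_A$ factors through $\Delta_B$, so $\Delta_B(x)\neq0$. The vector $\mu_A(t)$ lies in the image of $\mu_B$, so $x$ occurs in $\mu_B(s)$ for some $s\in\bh[B]$. Now apply (b).
\end{proof}

When $x$ splits along $A$, we call the components of the basis tensor $\Delta_A(x)$ the \emph{factors} of $x$ along $A$.

Let $(A,t)$ be a term, and suppose that each $t_i$ splits along a set composition $B^i\models A_i$. Let $B$ be the concatenation of the $B^i$ and let $s=\bigotimes_i\Delta_{B^i}(t_i)$. We call $(B,s)$ a \emph{refinement} of $(A,t)$.

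\begin{lemma}\label{le:refine}
\leavevmode
\begin{enumerate}
\item[(a)] A refinement of a term from $x$ to $y$ is a term from $x$ to $y$, of at least the same weight.
\item[(b)] Every $z\in\bh[I]$ splits along some set composition with irreducible factors. Hence every term has an irreducible refinement.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta_B=(\bigotimes_i\Delta_{B^i})\Delta_A$, and $\bigotimes_i\Delta_{B^i}$ sends $t$ to $s$. By positivity $\langle\Delta_B(x),s\rangle\ge\langle\Delta_A(x),t\rangle$. Similarly $\mu_B=\mu_A(\bigotimes_i\mu_{B^i})$, and $t$ occurs in $(\bigotimes_i\mu_{B^i})(s)$. So $\langle\mu_B(s),y\rangle\ge\langle\mu_A(t),y\rangle$. This proves (a).

Among the terms from $z$ to $z$, one of which is $((I),z)$, choose $(M,r)$ with $\ell(M)$ maximal. It is irreducible by (a). By Lemma~\ref{le:split}(b), $z$ splits along $M$ and $\Delta_M(z)=r$. The last assertion follows by applying this to each component of a term.
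\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof1}
We have $D_\emptyset=0$, so $R=(u-D)^{-1}$ is well defined. Since $\id*\pi\ge0$, the inequality $D\ge0$ amounts to saying that each $x\in\bh[I]$ occurs in $(\id*\pi)(x)$.

By Lemma~\ref{le:refine}(b), $x$ splits along some $M=(M_1,\dots,M_m)$ with irreducible factors $r_1,\dots,r_m$. Put $T=M_m$ and $P=I\setminus T$. If $m=1$, then $\Delta_{P,T}(x)=1\otimes x$. If $m>1$, then $x$ splits along $(P,T)$ by Lemma~\ref{le:split}(c). In both cases $\Delta_{P,T}(x)$ is a basis tensor $a\otimes b$, and $x$ occurs in $\mu_{P,T}(a\otimes b)$. Comparing last tensor factors in $\Delta_M(x)=r_1\otimes\cdots\otimes r_m$ gives $b=r_m$, so $\pi(b)=b$. Thus $x$ occurs in $\mu_{P,T}(\id\otimes\pi)\Delta_{P,T}(x)$, and therefore in $(\id*\pi)(x)$. This shows that $D\ge0$, and so $R\ge0$.

The definition of $D$ can be rewritten as
\begin{equation}\label{eq:key}
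\id*(u-\pi)=u-D .
\end{equation}
Multiplying \eqref{eq:key} by $S$ on the left and by $R$ on the right gives
$$(u-\pi)*R=S .$$
Multiplying it instead by $R$ on the left and by $N=(u-\pi)^{-1}$ on the right gives
$$R*\id=N .$$
Since $u\le\id$ and $R\ge0$, we obtain $R=R*u\le N$. It follows that $0\le\pi*R\le\pi*N=N-u\le N$. This proves \eqref{eq:main}. Finally, $c_x^y$ is a difference of two integers in the interval $[0,n_x^y]$. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}\label{ss:proof2}
Each $A\ge M$ corresponds to a sequence $0=i_0<i_1<\dots<i_k=m$, where $A_p=M_{i_{p-1}+1}\cup\dots\cup M_{i_p}$. We call the pairs $(i_{p-1},i_p)$ the \emph{steps} of $A$. Let $r_{ij}$ be the basis element that Lemma~\ref{le:split}(a) attaches to $r_{i+1}\otimes\cdots\otimes r_j$, and put
$$t^A=r_{i_0i_1}\otimes\cdots\otimes r_{i_{k-1}i_k}.$$
By Lemma~\ref{le:refine}, every term from $x$ to $y$ has $(M,r)$ as a refinement. So it has weight $1$, and by Lemma~\ref{le:split}(b) it equals $(A,t^A)$ for some $A\ge M$.

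We claim that \emph{$(A,t^A)$ is a term if and only if all steps of $A$ are allowed.} Write $\Delta_M=\Delta'\Delta_A$ and $\mu_M=\mu_A\mu'$, where $\Delta'=\bigotimes_p\Delta_{M|_{A_p}}$ and $\mu'=\bigotimes_p\mu_{M|_{A_p}}$. Since $\langle\Delta_M(x),r\rangle=\langle\mu_M(r),y\rangle=1$, there are unique tensors $d^A,e^A\in\bh[A]$ such that
\begin{itemize}
\item $d^A$ occurs in $\Delta_A(x)$, and $r$ occurs in $\Delta'(d^A)$;
\item $e^A$ occurs in $\mu'(r)$, and $y$ occurs in $\mu_A(e^A)$.
\end{itemize}
Now $\Delta'(t^A)=r$, and $t^A$ occurs in $\mu'(r)$. Hence $(A,t^A)$ is a term if and only if $d^A=t^A=e^A$.

Let $(i,j)$ be the $p$-th step of $A$. By coassociativity and positivity, the tensor
$$r_1\otimes\cdots\otimes r_i\otimes d^A_p\otimes r_{j+1}\otimes\cdots\otimes r_m$$
has the two properties that define $d^{M^{ij}}$. So the component $d^A_p$ depends only on $(i,j)$, and we denote it by $d_{ij}$. In the same way, associativity shows that $e^A_p=e_{ij}$ depends only on $(i,j)$. Thus $(A,t^A)$ is a term if and only if $d_{ij}=r_{ij}=e_{ij}$ for each step $(i,j)$ of $A$. These equalities are automatic when $j=i+1$. Taking $A=M^{ij}$, we see that they hold exactly when $(i,j)$ is allowed. This proves the claim.

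Next, let $(i,j)$ be allowed and let $i<l<j$. By Lemma~\ref{le:split}(c), $r_{ij}$ splits along $(M_{i+1}\cup\dots\cup M_l,\ M_{l+1}\cup\dots\cup M_j)$. Refining the term on $M^{ij}$ accordingly gives a term with the step $(i,l)$, so $(i,l)$ is allowed. Therefore $(i,j)$ is allowed if and only if $i<j<f(i)$.

Let $Z$ be the matrix indexed by $\{0,\dots,m\}$ with $Z_{ij}=1$ for $i\le j<f(i)$ and $Z_{ij}=0$ otherwise. It is upper unitriangular, and by the claim
$$c_x^y=\sum_{0=i_0<\dots<i_k=m}(-1)^kZ_{i_0i_1}\cdots Z_{i_{k-1}i_k}=(Z^{-1})_{0m}.$$
The intervals $[i,f(i))$ with $i\in O_0$ partition $\{0,\dots,m\}$, and those with $i\in O_1$ partition $\{1,\dots,m\}$. In terms of row vectors, this says that
$$(\one_{O_0}-\one_{O_1})\,Z=(1,0,\dots,0).$$
So $\one_{O_0}-\one_{O_1}$ is row $0$ of $Z^{-1}$, and the theorem follows. \qed

\medskip
The last step is a familiar computation in representation theory. It is the alternating sum of the projective resolution of a simple module over a serial algebra, where iterating $f$ goes back to Gustafson \cite{Gu}.

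\begin{example}
In \cite[Example~2.5]{BB}, a pair of basis elements of $\bL\times\bG$ gives $m=6$. The minimal pairs that are not allowed are $(1,4)$, $(2,5)$ and $(4,6)$. Then $O_0=\{0,4,6\}$ and $O_1=\{1,4,6\}$, so the coefficient is $0$. If instead $m=4$ and the minimal such pairs are $(0,3)$ and $(1,4)$, then $O_0=\{0,3\}$ and $O_1=\{1,4\}$, so the coefficient is $-1$.
\end{example}

\section{Antipode for Hadamard products}\label{s:hadamard}

We now determine which Hopf monoids can play the roles of the two factors in $\bL\times\bH$.

\subsection{The sharp bound}

\begin{definition}
A positive Hopf monoid is \emph{coherent} if, whenever $(A,t)$ and $(B,s)$ are terms from the same $x$ to the same $y$, each $t_i$ splits along $B|_{A_i}$. It is \emph{quasi-linearized} if it is coherent and the matrix of every $\mu_A\Delta_A$ has entries in $\{0,1\}$.
\end{definition}

Lemma~\ref{le:class} will show that linearized Hopf monoids, their duals, and all Hadamard products of these are quasi-linearized.

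\begin{theorem}\label{thm:had}
Let $\bQ$ be a positive Hopf monoid and let $x,y\in\bq[I]$.
\begin{enumerate}
\item[(a)] If $\bH$ is quasi-linearized and $x',y'\in\bh[I]$, then in $\bQ\times\bH$
$$\big|c_{(x,x')}^{(y,y')}\big|\le n_{(x,x')}^{(y,y')}\le n_x^y .$$
In particular, if $\bQ$ is thin, then so is $\bQ\times\bH$.
\item[(b)] If $\bQ$ is coherent, there are graphs $x',y'$ on $I$ such that $\big|c_{(x,x')}^{(y,y')}\big|=n_x^y$ in $\bQ\times\bG$.
\end{enumerate}
Consequently, the following are equivalent for a coherent $\bQ$:
\begin{enumerate}
\item[(i)] $\bQ$ is thin;
\item[(ii)] the antipode of $\bQ\times\bH$ is multiplicity free for all quasi-linearized $\bH$;
\item[(iii)] the antipode of $\bQ\times\bG$ is multiplicity free.
\end{enumerate}
\end{theorem}

\subsection{Coherent Hopf monoids}
Structure constants multiply in a Hadamard product. So a basis element $(z,z')$ splits along $A$ if and only if both $z$ and $z'$ do. Likewise, a term from $(x,x')$ to $(y,y')$ is a triple $(A,t,t')$, where $(A,t)$ is a term from $x$ to $y$ and $(A,t')$ is a term from $x'$ to $y'$. Its weight is the product of their weights.

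\begin{lemma}\label{le:class}
\leavevmode
\begin{enumerate}
\item[(a)] A positive Hopf monoid with a linearized product is coherent. A linearized Hopf monoid is quasi-linearized.
\item[(b)] The coherent and the quasi-linearized Hopf monoids are closed under Hadamard products and duality. The dual of a thin Hopf monoid is thin.
\item[(c)] In a coherent Hopf monoid, all irreducible terms from $x$ to $y$ have the same set of parts.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the product is linearized, then a product $\mu_C(w)$ with $w\in\bh[C]$ is a basis element, and it splits along $C$ by \eqref{eq:retract}. Let $(A,t)$ and $(B,s)$ be terms from $x$ to $y$. Then $\mu_A(t)=y=\mu_B(s)$, so $t=\Delta_A\mu_B(s)$. By \eqref{eq:comp}, $t$ lies in the image of $\bigotimes_i\mu_{B|_{A_i}}$. This map sends basis tensors to basis tensors, so $t$ is the image of one of them. Hence each $t_i$ splits along $B|_{A_i}$. If the Hopf monoid is linearized, then moreover each $\mu_A\Delta_A(x)$ is a basis element or $0$.

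(b) For Hadamard products this follows from the description of their terms. Duality transposes each $\mu_A\Delta_A$, so it does not change which elements split along $A$. It also identifies the terms from $x$ to $y$ in $\bH^*$ with the terms from $y$ to $x$ in $\bH$, with the same weights.

(c) If $(A,t)$ and $(B,s)$ are irreducible, then each $B|_{A_i}$ and each $A|_{B_j}$ has a single part. So $A$ and $B$ have the same parts.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:had}}
(a) The first inequality is Theorem~\ref{thm:main}. For the second, let $(A,t,t')$ be an irreducible term from $(x,x')$ to $(y,y')$. Since $\bH$ is quasi-linearized, $t'$ is determined by $A$, and $(A,t')$ has weight $1$. Choose an irreducible refinement $(M,r)$ of the term $(A,t)$ of $\bQ$. By Lemma~\ref{le:refine}(a), its weight is at least that of $(A,t,t')$. It remains to show that the assignment $(A,t,t')\mapsto(M,r)$ is injective.

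Suppose that the irreducible term $(B,s,s')$ is also sent to $(M,r)$. The element $t_i$ splits along $M|_{A_i}$, and $M|_{A_i}\le B|_{A_i}$. So $t_i$ splits along $B|_{A_i}$ by Lemma~\ref{le:split}(c). So does $t'_i$, because $\bH$ is coherent. As $(t_i,t_i')$ is irreducible, $B|_{A_i}$ has one part. By symmetry $A$ and $B$ have the same parts, and since both are obtained from $M$ by merging, $A=B$. Now $t_i$ and $s_i$ split along $M|_{A_i}$ with the same factors, so $t=s$ by Lemma~\ref{le:split}(b). Finally $t'=s'$, as both are determined by $A$.

(b) If $n_x^y=0$, any graphs will do, by (a). Otherwise let $X$ be the common set of parts of the irreducible terms from $x$ to $y$, given by Lemma~\ref{le:class}(c). Every term whose set of parts is $X$ is irreducible, since otherwise it would have an irreducible refinement with more parts.

Let $x'$ be the complete graph on $I$, and let $y'$ be the disjoint union of the complete graphs on the blocks of $X$. Then $\mu_A\Delta_A(x')=y'$ exactly when $A$ is an ordering of $X$. By \eqref{eq:tak},
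$$c_{(x,x')}^{(y,y')}=(-1)^{|X|}\sum_{A\text{ an ordering of }X}\langle\mu_A\Delta_A(x),y\rangle=(-1)^{|X|}\,n_x^y .$$

For the equivalence, (i) implies (ii) by (a), (ii) implies (iii) because $\bG$ is linearized, and (iii) implies (i) by (b). \qed

\subsection{The linearized case}
Suppose that $\bQ$ has a linearized product. A basis element then splits along $A$ exactly when it equals $\mu_A(t)$ for a basis tensor $t$, so irreducibility has its usual meaning. A \emph{factorization} of $y$ is a pair $(M,r)$ such that $y=\mu_M(r)$ and all $r_i$ are irreducible. The order of the factors is part of the data. By definition,
\begin{equation}\label{eq:fact}
n_x^y=\sum_{(M,r)\text{ a factorization of }y}\langle\Delta_M(x),r\rangle .
\end{equation}

\begin{corollary}\label{cor:lin}
Let $\bQ$ be linearized, and let $\mathrm{fac}(y)$ be the number of factorizations of $y\in\bq[I]$. Then $|c_x^y|\le\mathrm{fac}(y)$ for all $x$. Moreover,
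$$\max\big|c_{(x,x')}^{(y,y')}\big|=\mathrm{fac}(y),$$
where the maximum is over all quasi-linearized $\bH$ and all $x,x',y'$. In particular, the antipode of $\bQ\times\bH$ is multiplicity free for every linearized $\bH$ if and only if every basis element of $\bQ$ has a unique factorization.
\end{corollary}

\begin{proof}
Each summand in \eqref{eq:fact} is $0$ or $1$. By \eqref{eq:retract}, all of them are $1$ when $x=y$. Apply Theorems~\ref{thm:main} and~\ref{thm:had}.
\end{proof}

\section{Some applications}\label{s:apps}

\subsection{Linear orders, set compositions and their duals}
A linear order factors uniquely into singletons, and a set composition factors uniquely into its parts. So $\bL$ and $\mathbf\Sigma$ are thin by \eqref{eq:fact}, and their duals are thin by Lemma~\ref{le:class}(b). Theorem~\ref{thm:had}(a) gives the following.

\begin{corollary}\label{cor:L}
Let $\bQ$ be one of $\bL$, $\bL^*$, $\mathbf\Sigma$, $\mathbf\Sigma^*$, and let $\bH$ be quasi-linearized. Then $\bQ\times\bH$ is thin. Its antipode is multiplicity free, and its coefficients are given by Theorem~\ref{thm:closed}.
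\end{corollary}

The case where $\bQ=\bL$ and $\bH$ is linearized is \cite[Theorem~2.1]{BB}. The Hopf monoid of ordered extended generalized permutahedra is spanned by a subset of the basis of $\bL^*\times\mathbf{GP}^+$, and $\mathbf{GP}^+$ is linearized. So we also recover the fact that its antipode is multiplicity free \cite[Theorem~7.15]{CMS}.

Applying $\Kcb$ to $\bL\times\bH$ gives an antipode formula for $\Kc(\bH)$ for every quasi-linearized $\bH$. This includes the Malvenuto--Reutenauer algebra $\Kc(\bL^*)$. As in \cite{BB}, terms may cancel when one passes to coinvariants.

\subsection{Hopf classes of ordered complexes}
We recall the setting of \cite{CMS}. An \emph{ordered complex} on $I$ is a pair $(w,\Gamma)$, where $w$ is a linear order and $\Gamma$ is a simplicial complex on $I$. A \emph{Hopf class} is a class of pure ordered complexes that is closed under the operations below. It is the basis of a Hopf monoid with product
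$$(w_1,\Gamma_1)\cdot(w_2,\Gamma_2)=\sum_{w\text{ a shuffle of }w_1,w_2}(w,\Gamma_1*\Gamma_2),$$
where $*$ now denotes the join. The coproduct $\Delta_{P,T}(w,\Gamma)$ is zero unless $P$ is an initial segment of $w$. In that case it is
$$(w|_P,\Gamma|_P)\otimes(w|_T,\Gamma/P),$$
where $\Gamma/P$ is the link in $\Gamma$ of the lexicographically first facet of $\Gamma|_P$.

The largest Hopf class consists of the \emph{prefix-pure} complexes, whose restrictions to initial segments are all pure. Conjecture~1.6 of \cite{CMS} asserts that its antipode is multiplicity free. The same paper asks for which Hopf classes this holds.

\begin{theorem}\label{thm:cms}
The Hopf monoid of every Hopf class is thin. Hence its antipode is multiplicity free, with coefficients given by Theorem~\ref{thm:closed}.
\end{theorem}

\begin{proof}
The Hopf monoid is clearly positive. Let $(A,t)$ be a term from $(w,\Gamma)$ to $(v,\Theta)$. The parts of $A$ are consecutive intervals of $w$, the tensor $t$ is determined by $A$, and the weight is $1$. Since $\Theta$ is the join of the complexes in $t$, we have $t_i=(w|_{A_i},\Theta|_{A_i})$.

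Let $(B,s)$ be another such term, and put $C=B|_{A_i}$. As $\Theta$ is a join of complexes on the parts of $B$, its restriction $\Theta|_{A_i}$ is the join of the complexes $\Theta|_{C_j}$. The sets $C_j$ are consecutive intervals of $w|_{A_i}$. In a join $\Theta_1*\Theta_2$, the link of every facet of $\Theta_1$ is $\Theta_2$. Therefore
$$\Delta_C(t_i)=\bigotimes_j\,(w|_{C_j},\Theta|_{C_j}),$$
and $t_i$ occurs in the product of these factors. So $t_i$ splits along $C$, and the Hopf monoid is coherent.

By Lemma~\ref{le:class}(c), two irreducible terms have the same parts. Both list them in the order of $w$, so the two terms coincide.
\end{proof}

\begin{remark}
Castillo, Martin and Samper also ask for a closed formula for the Euler characteristic of a \emph{Scrope complex}. Given $m\ge2$ and intervals $[a_p,b_p]\subseteq[m]$ with $a_p<b_p$, this is the complex on $[m-1]$ generated by the complements of the sets $[a_p,b_p-1]$. Its nonfaces are the sets of cuts of $[m]$ that leave no $[a_p,b_p]$ inside one part. Let $f(i)$ be the least $j$ such that $[i+1,j]$ contains some $[a_p,b_p]$, or $m+1$ if there is none. The alternating sum over all subsets of $[m-1]$ vanishes. So the inversion of $Z$ in Section~\ref{ss:proof2} shows that the reduced Euler characteristic is $\one_{O_1}(m)-\one_{O_0}(m)$.
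\end{remark}

\subsection{Characters of unitriangular groups}
Our last example has structure constants larger than $1$. Aguiar, Bergeron and Thiem \cite{ABT} built a Hopf monoid from the class functions of the groups $U(I,w)$ of unitriangular matrices over a finite field, where $w$ runs over the linear orders on $I$. Work over $\mathbb C$ and take the irreducible characters as the basis. The product is inflation and the coproduct is restriction. So this Hopf monoid is positive and has a linearized product.

Let $y$ be an irreducible character of $U(I,w)$. Two factorizations of $y$ are irreducible terms from $y$ to $y$, so they have the same parts by Lemma~\ref{le:class}. Both list these parts in the order of $w$. Hence $y$ has a unique factorization $(M,r)$. By Theorem~\ref{thm:main} and \eqref{eq:fact}, for every irreducible character $x$,
$$|c_x^y|\le\langle\Delta_M(x),r_1\otimes\cdots\otimes r_m\rangle .$$
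Thus each coefficient of the antipode is bounded by a single restriction multiplicity.

\section{Limits and future work}\label{s:limits}

\subsection{Cancellation for hypergraphs}
One would like a cancellation free formula for every linearized $\bH$, and for $\Kc(\bH)$ and $\Kcb(\bH)$. To make this precise we use the complexity-theoretic viewpoint of \cite{IPP}. By a \emph{cancellation free formula} we mean an identity
$$c_x^y=\sum_{\omega\in\Omega(x,y)}\mathrm{sgn}(\omega)$$
with two properties. First, the objects $\omega$ have size polynomial in that of $(x,y)$, and membership in $\Omega(x,y)$ and the sign $\pm1$ can be computed in polynomial time. Second, all objects in a given $\Omega(x,y)$ have the same sign. Hypergraphs are given by their lists of hyperedges.

\begin{proposition}\label{prop:hard}
If the antipode of $\bHG$, of $\Kc(\bHG)$ or of $\Kcb(\bHG)$ has a cancellation free formula, then $\mathsf{NP}=\mathsf{coNP}$.
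\end{proposition}

The proof combines known ideas. Zhang and Dong \cite{ZD} related chromatic polynomials of hypergraphs to independence polynomials. The hardness of the latter at negative values is studied in \cite{BGGS}, and our encoding of formulas follows \cite{RS}.

\begin{proof}
Let $\epsilon$ be the hypergraph with no hyperedges. In all three cases, the coefficient $c$ of $\epsilon$ in $S(x)$ is $\sum_A(-1)^{\ell(A)}$, summed over the $A$ in which no part contains a hyperedge of $x$. Over the same $A$, the polynomial $\chi_x(t)=\sum_A\binom t{\ell(A)}$ counts the $t$-colorings with no monochromatic hyperedge. Hence $c=\chi_x(-1)$.

Given a graph $\Gamma$ on $V$, add a new vertex $0$ and let $x$ have a hyperedge $\{0\}\cup e$ for each edge $e$. A coloring is counted by $\chi_x$ exactly when the vertices of $V$ with the color of $0$ form an independent set $\sigma$ of $\Gamma$. So $\chi_x(t)=t\sum_\sigma(t-1)^{|V|-|\sigma|}$, and
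\begin{equation}\label{eq:ind}
c=-(-2)^{|V|}\sum_{\sigma\text{ independent}}(-1/2)^{|\sigma|}.
\end{equation}

Let $\varphi$ be a formula in conjunctive normal form, with variables $a_1,\dots,a_p$ and $k$ clauses. Let $s_1$ and $s_0$ count its satisfying assignments with $a_1$ true and with $a_1$ false. We build $\Gamma$ as follows.
\begin{itemize}
\item For each variable, take a triangle on $a_i$, $\neg a_i$ and a third vertex $b_i$.
\item For each clause, take a vertex adjacent to the literals of the clause.
\item Take one more vertex $z$, adjacent to $a_1$.
\item Attach two leaves to $z$, and one leaf to each of the other vertices above.
\end{itemize}
Then $|V|=6p+2k+3$, and there are $3p+k+2$ leaves.

Summing over the leaves in \eqref{eq:ind} gives a factor $2^{-(3p+k+2)}$. It changes the weight $-1/2$ into $-2$ at $z$ and into $-1$ at the other remaining vertices. Now fix the literals that belong to $\sigma$. The vertices $b_i$, the clause vertices and $z$ are pairwise nonadjacent. Each contributes a factor $1$ if it has a neighbor among the chosen literals. Otherwise it contributes $0$, except for $z$, which contributes $-1$. So only satisfying assignments survive, and
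$$c=(-1)^p\,2^{3p+k+1}(s_1-s_0).$$

Finally, let $\psi$ be any formula in conjunctive normal form in $a_2,\dots,a_p$. Let $\varphi$ have the clauses $\neg a_1\vee a_i$ for $2\le i\le p$, and $a_1\vee C$ for each clause $C$ of $\psi$. Then $s_1=1$, and $s_0$ counts the satisfying assignments of $\psi$. So $\psi$ is unsatisfiable if and only if $(-1)^pc>0$. With a cancellation free formula, a single object $\omega$ of sign $(-1)^p$ would certify this. Unsatisfiability would then be in $\mathsf{NP}$.
\end{proof}

\subsection{Two questions}
The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:had}(a) hold for all positive Hopf monoids, but our proof of sharpness uses coherence. We do not know whether conditions (i) and (ii) of Theorem~\ref{thm:had} remain equivalent without it. Also, Proposition~\ref{prop:hard} rules out a general cancellation free formula for $\Kc(\bH)$ but leaves particular cases open. It would be interesting to decide the case of $\Kc(\bG)$ in the basis of graphs.

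\end{document}
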